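\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\modular}{mod}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\HS}{\mathrm{HS}}

\title[Deformations of Gabor frames by averaging]{An averaging proof of the deformation theorem for Gabor frames on locally compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enstad, Jakobsen, Luef and Omland proved that a Gabor frame over a lattice, with window in the Feichtinger algebra of a locally compact abelian group, remains a frame when the window is perturbed and the lattice is moved by an automorphism near the identity. We give a short proof from the orthogonality relation for the short-time Fourier transform. It uses neither duality theory nor any form of Wiener's lemma, and it applies to arbitrary point sets. We also give a direct proof of their characterization of the groups that satisfy the Balian--Low theorem.
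\end{abstract}

\maketitle

\section{Introduction}

A countable family $(g_j)_j$ in a Hilbert space is a \emph{frame}, with bounds $0<A\le B<\infty$, if every vector $f$ satisfies
\[
A\|f\|^2\le\sum_j|\langle f,g_j\rangle|^2\le B\|f\|^2 .
\]
These inequalities survive any perturbation that changes the coefficient map $f\mapsto(\langle f,g_j\rangle)_j$ by a small amount in operator norm. Deformations of the point set of a Gabor frame are usually not of this kind, because even a slight dilation moves distant points a long way.

Let $G$ be a second-countable locally compact abelian group, put $\Xi=G\times\widehat G$, and let $\pi(z)$ be the time-frequency shift by $z\in\Xi$. The Gabor system with window $g\in L^2(G)$ over a countable set $\Delta\subseteq\Xi$ is $\cG(g,\Delta)=(\pi(z)g)_{z\in\Delta}$. For $G=\R^n$, Feichtinger and Kaiblinger \cite{FK04} showed that frames over lattices are stable under linear deformations when the window lies in the Feichtinger algebra $S_0$. The main theorem of \cite{EJLO} extends this to general $G$, with the Braconnier topology on $\Aut(\Xi)$:

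\begin{theorem}[Enstad--Jakobsen--Luef--Omland {\cite[Theorems 1.2 and 4.6]{EJLO}}]\label{thm:main}
For every lattice $\Delta$ in $\Xi$, the pairs $(g,\alpha)$ for which $\cG(g,\alpha\Delta)$ is a frame for $L^2(G)$ form an open subset of $S_0(G)\times\Aut(\Xi)$.
\end{theorem}

The proof in \cite{EJLO}, like that in \cite{FK04}, passes to the adjoint lattice through the Janssen representation and the Wexler--Raz relations. It needs the continuity of the action of $\Aut(\Xi)$ on $S_0(\Xi)$. It also needs a dual window in $S_0(G)$, whose existence rests on Wiener's lemma for twisted convolution \cite{GL04,Au21}.

Several other approaches are known for $G=\R^n$. Ascensi, Feichtinger and Kaiblinger \cite{AFK14} treated arbitrary point sets with pseudodifferential operators. Gr\"ochenig, Ortega-Cerd\`a and Romero \cite{GOR15} treated nonlinear deformations with weak limits of sets. Gr\"ochenig, Romero and Speckbacher \cite{GRS23,GRS24} derived continuity of the frame bounds under dilation from estimates for spectral edges. Gerhold, Lamando and Luef \cite{GLL24} combined the Janssen representation with dilation theory for noncommutative tori. Related stability theorems hold on homogeneous and nilpotent Lie groups \cite{GRRV20,EV26}.

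In this paper we prove Theorem~\ref{thm:main} without any of these tools. The ingredients are the orthogonality relation, Plancherel's theorem, Minkowski's inequality and the definition of $S_0(G)$ with its most basic properties. The lattice structure plays no role, so we obtain more:

\begin{theorem}[cf.\ Theorem~\ref{thm:uniform}]\label{thm:intro}
Theorem~\ref{thm:main} holds for every countable set $\Delta\subseteq\Xi$. Moreover, if $g\in S_0(G)$ and $\cG(g,\Delta)$ is a frame with bounds $A,B$, then the neighbourhood of $(g,\mathrm{id})$ on which the frame property persists can be chosen to depend only on $g$ and $B/A$.
\end{theorem}

The idea is to cut $f$ into pieces, one localized near each point $\alpha u$ of $\Xi$, and to shift that piece to $u$. We apply the frame inequalities for $\Delta$ to each piece and integrate over $u$. After a change of variables, the result is exactly a pair of frame inequalities over $\alpha\Delta$ for a continuous family of windows $g_w$ (Proposition~\ref{prop:identity}). If the cutoff varies slowly and $\alpha$ is near the identity, these windows are nearly scalar multiples of $g$ (Lemma~\ref{lem:windows}).

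Averaging over the translates of a slowly varying cutoff is an old device, familiar from the IMS localization formula \cite{CFKS87}. The closest earlier arguments known to us are the spectral edge estimates of \cite{Be94,CP15,GRS23} and the dilation arguments of \cite{HR95,GPSS21}, which also compare a deformed system with an amplification or an average of the original one. Our cutoffs are the localization operators of \cite{Da88}. To our knowledge, the identity in Proposition~\ref{prop:identity} and the nonuniform theorem for general $G$ are new.

\subsection*{The Balian--Low theorem}

The second main result of \cite{EJLO} determines when a window in $S_0(G)$ can generate a frame at the critical density:

\begin{theorem}[{\cite[Theorems 5.1 and 5.6]{EJLO}}; cf.\ Theorems~\ref{thm:blt} and~\ref{thm:onb}]\label{thm:introblt}
If the identity component of $G$ is noncompact, then no window in $S_0(G)$ generates a frame over a lattice of volume $1$ in $\Xi$. If it is compact, then for each lattice $\Lambda$ in $G$ some window in $S_0(G)$ generates an orthonormal basis over $\Lambda\times\Lambda^\perp$.
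\end{theorem}

We prove this as well. The first half follows from the deformation theorem by the dilation argument of \cite{FK04,EJLO}. For the second half, a single formula for the window replaces the successive reductions in \cite{EJLO}.

Sections~\ref{sec:groups} and~\ref{sec:tfa} fix notation and record three elementary lemmas. Section~\ref{sec:deformation} proves Theorems~\ref{thm:main} and~\ref{thm:intro}, and Section~\ref{sec:blt} proves Theorem~\ref{thm:introblt}.

\section{Locally compact abelian groups and their automorphisms}\label{sec:groups}

As in \cite{EJLO}, all groups are second-countable. We write them additively. The group $\Xi=G\times\widehat G$ carries the product of a Haar measure on $G$ and its dual measure.

Let $\Aut(\Xi)$ be the group of topological automorphisms of $\Xi$. For each $\alpha\in\Aut(\Xi)$, uniqueness of Haar measure gives a number $\modular(\alpha)\in(0,\infty)$ such that
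\begin{equation}\label{eq:mod}
\int_\Xi F(\alpha u)\,du=\modular(\alpha)^{-1}\int_\Xi F(u)\,du
\end{equation}
for all Borel functions $F\ge0$. For a compact set $K\subseteq\Xi$ and a neighbourhood $U$ of $0$, put
\[
W(K,U)=\{\alpha\in\Aut(\Xi):\alpha w-w\in U\text{ for all }w\in K\}.
\]
The \emph{Braconnier topology} is the group topology in which the sets $W(K,U)\cap W(K,U)^{-1}$ form a neighbourhood basis at the identity \cite[Theorem 26.5]{HR63}. In particular, each $W(K,U)$ is a neighbourhood of the identity.

Write $T_vm(w)=m(w-v)$. The next lemma is a form of Reiter's property for abelian groups \cite{RS00}. On $\R^{2n}$, any sufficiently wide normalized bump function will do.

\begin{lemma}\label{lem:reiter}
Let $0\le F\in L^1(\Xi)$ and $\delta>0$. There is $m\in C_c(\Xi)$ with $\|m\|_2=1$ and
\[
\int_\Xi\|T_vm-m\|_2\,F(v)\,dv<\delta .
\]
\end{lemma}

\begin{proof}
Choose a compact set $Q$ with $\int_{\Xi\setminus Q}F<\delta/4$, and $\eta>0$ with $\eta\|F\|_1<\delta/2$. The characters $\chi$ of $\Xi$ with $|\chi-1|<\eta$ on $Q$ form a nonempty open set. Let $m\in L^2(\Xi)$ be a unit vector whose Fourier transform vanishes outside this set. By Plancherel's theorem, $\|T_vm-m\|_2\le\eta$ for $v\in Q$. For all other $v$ this norm is at most $2$, so the integral is less than $\delta$. The integral depends continuously on $m\in L^2(\Xi)$, so we may replace $m$ by a nearby unit vector in $C_c(\Xi)$.
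\end{proof}

\section{Time-frequency analysis}\label{sec:tfa}

For $z=(x,\omega)\in\Xi$, define the unitary operator $\pi(z)$ on $L^2(G)$ by $\pi(z)f(t)=\omega(t)f(t-x)$. If $w=(y,\tau)$, then
\begin{equation}\label{eq:cocycle}
\pi(z)\pi(w)=\sigma(z,w)\,\pi(z+w),\qquad\sigma(z,w)=\overline{\tau(x)}.
\end{equation}
Thus time-frequency shifts compose additively, and commute, up to scalars of modulus one. Put $V_gf(z)=\langle f,\pi(z)g\rangle$. Plancherel's theorem in the variable $\omega$ gives the \emph{orthogonality relation}
\begin{equation}\label{eq:moyal}
\int_\Xi|\langle f,\pi(z)g\rangle|^2\,dz=\|f\|_2^2\,\|g\|_2^2,\qquad f,g\in L^2(G).
\end{equation}
We need its standard extension to operators (cf.\ \cite{We84}). The Hilbert--Schmidt norm below may be infinite.

\begin{lemma}\label{lem:hs}
If $P$ is a bounded operator on $L^2(G)$ and $0\ne f\in L^2(G)$, then
\[
\int_\Xi\|P\pi(u)^*f\|_2^2\,du=\|P\|_\HS^2\,\|f\|_2^2 .
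\]
\end{lemma}

\begin{proof}
For an orthonormal basis $(e_n)$, the integrand equals $\sum_n|\langle f,\pi(u)P^*e_n\rangle|^2$. Integrate termwise using \eqref{eq:moyal}, and recall that $\sum_n\|P^*e_n\|_2^2=\|P\|_\HS^2$.
\end{proof}

\subsection{The Feichtinger algebra}

By definition, $S_0(G)$ consists of the $g\in L^2(G)$ with $V_gg\in L^1(\Xi)$. For any nonzero $g\in S_0(G)$, it coincides with the set of $h\in L^2(G)$ for which
\[
\|h\|_{S_0}\coloneqq\|V_gh\|_1
\]
is finite. It is a Banach space in this norm, and different choices of $g$ give equivalent norms \cite{Fe81,Ja18}.

\emph{From now until the proof of Theorem~\ref{thm:uniform} is complete, $g\in S_0(G)$ is fixed with $\|g\|_2=1$, and $\|\cdot\|_{S_0}$ is the norm defined by this $g$.}

By \eqref{eq:cocycle}, $V_g(\pi(v)h)(z)=\sigma(v,z-v)V_gh(z-v)$. Hence $\pi(v)$ is an isometry of $S_0(G)$. The same formula, with dominated convergence and the continuity of translation in $L^1$, shows that $v\mapsto\pi(v)h$ is continuous into $S_0(G)$. Polarizing \eqref{eq:moyal} gives
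\begin{equation}\label{eq:repro}
h=\int_\Xi V_gh(v)\,\pi(v)g\,dv,\qquad h\in S_0(G),
\end{equation}
where the integral converges absolutely in both $S_0(G)$ and $L^2(G)$. In particular, $\|h\|_2\le\|h\|_{S_0}$.

For a countable set $\Gamma\subseteq\Xi$, put
\[
C_{h,\Gamma}f=(\langle f,\pi(z)h\rangle)_{z\in\Gamma}.
\]
This is conjugate-linear in $h$. We write $\|C_{h,\Gamma}f\|$ for its $\ell^2$-norm and $\|C_{h,\Gamma}\|$ for the operator norm. Either may be infinite.

\begin{lemma}\label{lem:change}
If $\|C_{g,\Gamma}\|<\infty$, then $\|C_{h,\Gamma}\|\le\|h\|_{S_0}\|C_{g,\Gamma}\|$ for all $h\in S_0(G)$.
\end{lemma}

\begin{proof}
By \eqref{eq:repro} and \eqref{eq:cocycle},
\[
|\langle f,\pi(z)h\rangle|\le\int_\Xi|V_gh(v)|\,|\langle\pi(v)^*f,\pi(z)g\rangle|\,dv .
\]
Take the $\ell^2$-norm over $z\in\Gamma$ and apply Minkowski's integral inequality.
\end{proof}

\section{Deformation results}\label{sec:deformation}

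\subsection{An averaging identity}

Given a bounded operator $P$ on $L^2(G)$ and $\alpha\in\Aut(\Xi)$, define
\begin{equation}\label{eq:gw}
P_w=\pi(w)P\pi(w)^*,\qquad g_w=\pi(\alpha w-w)P_wg,\qquad w\in\Xi .
\end{equation}

\begin{proposition}\label{prop:identity}
Let $P$ be Hilbert--Schmidt and put $c=\modular(\alpha)^{-1/2}\|P\|_\HS$. Let $\Delta\subseteq\Xi$ be countable, and let $A,B\ge0$ satisfy $A\|f\|_2^2\le\|C_{g,\Delta}f\|^2\le B\|f\|_2^2$ for all $f\in L^2(G)$. Then for all $f\in L^2(G)$,
\begin{equation}\label{eq:transfer}
c^2A\,\|f\|_2^2\le\int_\Xi\|C_{g_w,\alpha\Delta}f\|^2\,dw\le c^2B\,\|f\|_2^2 .
\end{equation}
\end{proposition}

\begin{proof}
For $u\in\Xi$, put
\[
f_u=\pi(u)P^*\pi(\alpha u)^*f .
\]
By \eqref{eq:mod} and Lemma~\ref{lem:hs}, $\int_\Xi\|f_u\|_2^2\,du=c^2\|f\|_2^2$.

Fix $z\in\Delta$ and write $u=z+w$. Up to scalars of modulus one, $\pi(u)^*\pi(z)$ equals $\pi(w)^*$, and $\pi(\alpha u)$ equals $\pi(\alpha z)\pi(\alpha w-w)\pi(w)$. Therefore
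\[
|\langle f_u,\pi(z)g\rangle|=|\langle f,\pi(\alpha u)P\pi(u)^*\pi(z)g\rangle|=|\langle f,\pi(\alpha z)g_w\rangle| .
\]
Square, integrate over $u$ (equivalently, over $w$), and sum over $z\in\Delta$. By Tonelli's theorem,
\[
\int_\Xi\|C_{g,\Delta}f_u\|^2\,du=\int_\Xi\|C_{g_w,\alpha\Delta}f\|^2\,dw .
\]
Applying the hypothesis to each $f_u$ on the left gives \eqref{eq:transfer}.
\end{proof}

We now choose $P$ so that the windows $g_w$ are nearly multiples of $g$.

\begin{lemma}\label{lem:windows}
Let $0<\varepsilon<1$. There are a nonzero Hilbert--Schmidt operator $P$, a function $m\in C_c(\Xi)$ with $\|m\|_2=1$, a compact set $K\subseteq\Xi$ and a neighbourhood $U$ of $0$ with the following property. For every $\alpha\in W(K,U)$, the windows \eqref{eq:gw} lie in $S_0(G)$ and
\begin{equation}\label{eq:windows}
\Bigl(\int_\Xi\|g_w-m(w)g\|_{S_0}^2\,dw\Bigr)^{1/2}\le\varepsilon .
\end{equation}
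\end{lemma}

\begin{proof}
Take $m$ from Lemma~\ref{lem:reiter}, with $F=\|g\|_{S_0}|V_gg|$ and $\delta=\varepsilon/2$. Since $m\in L^1(\Xi)$, the formula
\[
Pf=\int_\Xi m(-v)\,\langle f,\pi(v)g\rangle\,\pi(v)g\,dv
\]
defines a bounded operator on $L^2(G)$. Conjugation by $\pi(w)$ replaces $\pi(v)g$ by $\pi(v+w)g$ in both places, as the two scalars cancel. Hence
\[
P_wg=\int_\Xi m(w-v)\,V_gg(v)\,\pi(v)g\,dv ,
\]
which is a continuous $S_0(G)$-valued function of $w$. Subtracting $m(w)$ times \eqref{eq:repro}, with $h=g$, we obtain
\[
\|P_wg-m(w)g\|_{S_0}\le\int_\Xi|m(w-v)-m(w)|\,F(v)\,dv .
\]
Minkowski's integral inequality and the choice of $m$ give
\begin{equation}\label{eq:eigen}
\Bigl(\int_\Xi\|P_wg-m(w)g\|_{S_0}^2\,dw\Bigr)^{1/2}\le\varepsilon/2 .
\end{equation}
By Lemma~\ref{lem:hs}, $\|P\|_\HS$ is the $L^2(\Xi)$-norm of $w\mapsto\|P_wg\|_2$. As $\|\cdot\|_2\le\|\cdot\|_{S_0}$, it follows from \eqref{eq:eigen} that $\|P\|_\HS$ is within $\varepsilon/2$ of $\|m\|_2\|g\|_2=1$. So $P$ is Hilbert--Schmidt and nonzero.

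Put $K=\supp m$ and $U=\{v\in\Xi:\|\pi(v)g-g\|_{S_0}<\varepsilon/2\}$. We have
\[
g_w-m(w)g=\pi(\alpha w-w)\bigl(P_wg-m(w)g\bigr)+m(w)\bigl(\pi(\alpha w-w)g-g\bigr).
\]
For $\alpha\in W(K,U)$, the $S_0$-norm of the right side is at most $\|P_wg-m(w)g\|_{S_0}+\frac\varepsilon2|m(w)|$. Now \eqref{eq:windows} follows from \eqref{eq:eigen}.
\end{proof}

\subsection{Deformations of Gabor frames}

\begin{theorem}\label{thm:uniform}
Let $g\in S_0(G)$ with $\|g\|_2=1$, let $R\ge1$, and put $\varepsilon=1/(8\sqrt R)$. There are a compact set $K\subseteq\Xi$ and a neighbourhood $U$ of $0$ with the following property. If $\Delta\subseteq\Xi$ is countable and $\cG(g,\Delta)$ is a frame with bounds $A,B$ satisfying $B/A\le R$, then $\cG(h,\alpha\Delta)$ is a frame whenever $\alpha\in W(K,U)$ and $\|h-g\|_{S_0}\le\varepsilon$.
\end{theorem}

\begin{proof}
Take $P,m,K,U$ from Lemma~\ref{lem:windows}. Fix $\alpha\in W(K,U)$, let $c>0$ be as in Proposition~\ref{prop:identity}, and put $M=\|C_{g,\alpha\Delta}\|$.

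Suppose for the moment that $M<\infty$. By Lemma~\ref{lem:change}, applied to the window $g_w-m(w)g$,
\[
\Bigl|\,\|C_{g_w,\alpha\Delta}f\|-|m(w)|\,\|C_{g,\alpha\Delta}f\|\,\Bigr|\le M\,\|g_w-m(w)g\|_{S_0}\,\|f\|_2 .
\]
Take $L^2$-norms in $w$. Using $\|m\|_2=1$, \eqref{eq:transfer} and \eqref{eq:windows}, we get
\begin{equation}\label{eq:twosided}
(c\sqrt A-\varepsilon M)\|f\|_2\le\|C_{g,\alpha\Delta}f\|\le(c\sqrt B+\varepsilon M)\|f\|_2 .
\end{equation}

To see that $M$ is finite, apply this argument to a finite subset $\Delta'\subseteq\Delta$, which satisfies the hypothesis of Proposition~\ref{prop:identity} with constants $0$ and $B$. The number $M'=\|C_{g,\alpha\Delta'}\|$ is finite, so the upper estimate gives $M'\le c\sqrt B+\varepsilon M'$. Hence $M'\le2c\sqrt B$. Taking the supremum over $\Delta'$ gives $M\le2c\sqrt B$, and so \eqref{eq:twosided} holds for $\Delta$.

Finally, by Lemma~\ref{lem:change}, replacing $g$ by $h$ changes the middle term of \eqref{eq:twosided} by at most $\varepsilon M\|f\|_2$. Since $2\varepsilon M\le4\varepsilon c\sqrt B\le\frac12c\sqrt A$, we conclude that
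\[
\tfrac12c\sqrt A\,\|f\|_2\le\|C_{h,\alpha\Delta}f\|\le\tfrac32c\sqrt B\,\|f\|_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:intro}]
Let $\Delta\subseteq\Xi$ be countable; this includes all lattices. Suppose that $g_0\in S_0(G)$ and that $\cG(g_0,\alpha_0\Delta)$ is a frame. Then $g_0\ne0$. Multiplying windows by a nonzero constant affects neither the frame property nor the ratio of the bounds, so we may assume $\|g_0\|_2=1$. Apply Theorem~\ref{thm:uniform} to $g_0$ and the set $\alpha_0\Delta$. It shows that $\cG(h,\alpha\Delta)$ is a frame for all $h$ in a ball about $g_0$ and all $\alpha\in W(K,U)\alpha_0$, which is a neighbourhood of $\alpha_0$. The ball, $K$ and $U$ depend only on $g_0$ and the ratio of the bounds.
\end{proof}

\section{The Balian--Low theorem}\label{sec:blt}

A \emph{lattice} is a discrete subgroup with compact quotient. Its volume is the measure of a Borel fundamental domain. We use two classical facts.
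\begin{enumerate}
\item If $\Lambda$ is a lattice in $G$ and $\Lambda^\perp$ is its annihilator, then $\Lambda\times\Lambda^\perp$ is a lattice of volume $1$ in $\Xi$ \cite{Gr98}.
\item We have $G\cong\R^d\times H$, where $d\ge0$ and $H$ has a compact open subgroup \cite[Theorem 24.30]{HR63}.
\end{enumerate}
The identity component of $H$ lies in that subgroup. So the identity component of $G$ is compact exactly when $d=0$.

The following lemma is well known (see \cite{JL16} for the first part). We include its short proof.

\begin{lemma}\label{lem:density}
Let $\Delta$ be a lattice in $\Xi$ and let $g\in L^2(G)$.
\begin{enumerate}
\item If $\cG(g,\Delta)$ is a frame, then $\vol(\Delta)\le1$.
\item If $\cG(g,\Delta)$ is orthonormal and $\vol(\Delta)=1$, then it is a basis.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be a fundamental domain. By \eqref{eq:moyal}, all $f,h\in L^2(G)$ satisfy
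\begin{equation}\label{eq:period}
\int_\Omega\|C_{h,\Delta}\pi(u)^*f\|^2\,du=\int_\Omega\sum_{z\in\Delta}|V_hf(u+z)|^2\,du=\|f\|_2^2\|h\|_2^2 .
\end{equation}

(i) The frame operator $S=C_{g,\Delta}^*C_{g,\Delta}$ is invertible and commutes with $\pi(z)$ for $z\in\Delta$. So for $h=S^{-1/2}g$, the operator $C_{h,\Delta}=C_{g,\Delta}S^{-1/2}$ is an isometry. Then \eqref{eq:period} gives $\vol(\Delta)=\|h\|_2^2$, while $\|h\|_2^4\le\|C_{h,\Delta}h\|^2=\|h\|_2^2$.

(ii) The function $u\mapsto\|f\|_2^2-\|C_{g,\Delta}\pi(u)^*f\|^2$ is continuous, $\Delta$-periodic and nonnegative by Bessel's inequality. By \eqref{eq:period}, its integral over $\Omega$ is zero. So it vanishes everywhere, and $u=0$ gives Parseval's identity.
\end{proof}

\begin{theorem}\label{thm:blt}
Suppose the identity component of $G$ is noncompact. If $g\in S_0(G)$ and $\cG(g,\Delta)$ is a frame over a lattice $\Delta$, then $\vol(\Delta)<1$.
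\end{theorem}

\begin{proof}
Since $d\ge1$, we can write $\Xi=\R\times\Xi'$. Put $\alpha_t(s,z)=(ts,z)$ for $t>0$. As $t\to1$, $\alpha_t$ tends to the identity in $\Aut(\Xi)$. By Theorem~\ref{thm:main}, $\cG(g,\alpha_t\Delta)$ is a frame for some $t>1$. Lemma~\ref{lem:density}(i) then gives $t\vol(\Delta)=\vol(\alpha_t\Delta)\le1$.
\end{proof}

\begin{theorem}\label{thm:onb}
Suppose the identity component of $G$ is compact, and let $\Lambda$ be a lattice in $G$. Then $\cG(g,\Lambda\times\Lambda^\perp)$ is an orthonormal basis of $L^2(G)$ for some $g\in S_0(G)$.
\end{theorem}

\begin{proof}
Let $N$ be a compact open subgroup of $G$, and let $\phi$ be its indicator function, normalized in $L^2(G)$. The subgroup $L=N\times N^\perp$ of $\Xi$ is compact and open. Direct computation shows that $\pi(z)\phi=\phi$ for $z\in L$, and that $V_\phi\phi$ is the indicator function of $L$. In particular, $\phi\in S_0(G)$.

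Put $\Delta=\Lambda\times\Lambda^\perp$. The quotient $\Xi/(\Delta+L)$ is discrete and compact, hence finite. Choose coset representatives $u_1,\dots,u_k$ and set
\[
g=\frac1{\sqrt k}\sum_{j=1}^k\pi(u_j)\phi\in S_0(G).
\]

Let $z\in\Delta$. The inner product $\langle\pi(z)\pi(u_i)\phi,\pi(u_j)\phi\rangle$ vanishes unless $z+u_i-u_j\in L$, and this forces $i=j$ and $z\in L$. So $\langle\pi(z)g,g\rangle=0$ if $z\notin L$.

Now let $z=(x,\omega)\in\Delta\cap L$. By \eqref{eq:cocycle}, $\pi(z)\pi(u)=\chi(u)\pi(u)\pi(z)$, where $\chi(y,\tau)=\omega(y)\overline{\tau(x)}$. Since $\pi(z)\phi=\phi$, we get
\[
\langle\pi(z)g,g\rangle=\frac1k\sum_{j=1}^k\chi(u_j).
\]
The character $\chi$ is trivial on $\Delta$ because $z\in\Delta$, and on $L$ because $z\in L$. It therefore descends to $\Xi/(\Delta+L)$, and it is nontrivial unless $z=0$. So the average equals $1$ if $z=0$ and $0$ otherwise. Thus $\cG(g,\Delta)$ is orthonormal, and it is a basis by Lemma~\ref{lem:density}(ii).
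\end{proof}

\end{document}
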